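\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Calder\'on--Zygmund estimates with log-concave weights]{Sharp global Calder\'on--Zygmund estimates for $p$-Laplace equations with log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J25, 35J70, 35J92}
\keywords{Stress field, Neumann problems, convex domains, log-concave weights, sharp constants}

\begin{document}

\begin{abstract}
We study the Neumann problem for the $p$-Laplacian with an arbitrary log-concave weight in an arbitrary convex domain. If the datum belongs to the weighted space $L^q$, $1<q\le2$, then so does the gradient of the stress field. When this gradient is measured through its eigenvalues, the best constant is $1/(q-1)$, for every $p>1$ and in every dimension. The range of $q$ is optimal, and a weak type estimate holds for $q=1$. We also prove local regularity at the boundary, with no further condition on the weight.
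\end{abstract}

\maketitle

\section{Introduction}

This paper concerns second order estimates, up to the boundary, for the problem
\begin{equation}\label{eq}
\begin{cases}
-\dv\big(\vr\,|\nabla u|^{p-2}\nabla u\big)=\vr f&\text{in }\Omega,\\
\vr\,\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $p>1$, $n\ge2$, $\Omega\subset\R^n$ is a convex domain, possibly unbounded, and $\vr=e^{-h}$ with $h:\Omega\to\R$ convex. Regularity is expressed in terms of the stress field
\[
V=\A(\nabla u),\qquad \A(\xi)=|\xi|^{p-2}\xi .
\]

For $\vr\equiv1$ and $\Omega$ bounded, Cianchi and Maz'ya \cite{CM18} proved that $f\in L^2$ implies $V\in W^{1,2}$; see also \cite{ACCFM,GM}. Antonini, Ciraolo and Pagliarin \cite[Theorem 1.1]{ACP} extended this to log-concave weights. For bounded $\Omega$ they showed that
\begin{equation}\label{acp}
f\in L^2(\Omega;\vr)\cap L^{p'}(\Omega;\vr)\quad\Longrightarrow\quad V\in W^{1,2}(\Omega;\vr).
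\end{equation}

Exponents below $2$ were reached very recently by De Filippis, Kuusi and Mingione \cite{DKM}. For general unweighted operators of $p$-Laplace type, they prove that $f\in L^q_{loc}$ implies $V\in W^{1,q}_{loc}$ when $1<q<2+\sigma_0$, for some $\sigma_0>0$, together with a weak type estimate for measure data. These are interior estimates, whose constants depend on the dimension. For the unweighted Laplacian, global $W^{2,q}$ regularity in convex domains, $1<q\le 2$, is due to Adolfsson and Jerison \cite{AJ}. In the linear theory on $\R^n$, several sharp or dimension-free inequalities have lately been established \cite{OSS,Gu,Ag,BHV}, with a key role played by a decomposition going back to Br\'ezis and Strauss \cite{BS}.

Our purpose is to prove the global, weighted, nonlinear estimate for all the exponents for which it is true, and with the best constant.

We first fix some notation. We set $d\mu=\vr\,dx$, and denote by $L^q(\Omega;\vr)$ and $W^{1,q}(\Omega;\vr)$ the Lebesgue and Sobolev spaces relative to $\mu$. We write $\|\cdot\|_{q,D}$ for the norm of $L^q(D;\vr)$, omitting $D$ when $D=\Omega$. The diameter of $\Omega$ is $d_\Omega$, and $q'=q/(q-1)$. If $f$ is $\mu$-integrable on bounded sets, a \emph{weak solution} to \eqref{eq} is a function $u\in W^{1,p}_{loc}(\Omega)$ such that $\nabla u\in L^p(\Omega;\vr)$ and
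\begin{equation}\label{weak}
\int_\Omega V\cdot\nabla\vp\,d\mu=\int_\Omega f\vp\,d\mu
\end{equation}
for all $\vp\in C^\infty_c(\R^n)$. Under the assumptions of \eqref{acp} this is the notion used in \cite{ACP}; see Section \ref{sec:prel}.

Let $|X|$ be the Euclidean norm of a matrix $X$. We shall see that $\nabla V$ has real eigenvalues, and that their Euclidean length
\[
|\nabla V|_*=\big(\tr[(\nabla V)^2]\big)^{1/2}
\]
satisfies
\begin{equation}\label{equiv}
|\nabla V|_*\le|\nabla V|\le\kappa_p|\nabla V|_*,\qquad \kappa_p=\Big(\frac{1+(p-1)^2}{2(p-1)}\Big)^{1/2}.
\end{equation}
For $p=2$, both quantities equal $|\nabla^2u|$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $1<q\le2$ and $f\in L^q(\Omega;\vr)$, and let $u$ be a weak solution to \eqref{eq}. Then $V\in W^{1,q}_{loc}(\Omega)$, \eqref{equiv} holds a.e., and
\begin{align}
\big\||\nabla V|_*\big\|_q&\le\frac1{q-1}\,\|f\|_q,\label{sharp}\\
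\|\nabla V\|_q&\le\frac{\kappa_p}{q-1}\,\|f\|_q.\label{eucl}
\end{align}
If $\Omega$ is bounded, then $V\in W^{1,q}(\Omega;\vr)$ and
\begin{equation}\label{first}
\|V\|_q\le\frac{q'}2\,d_\Omega\,\|f\|_q .
\end{equation}
The last inequality holds in fact for every $1<q\le\infty$.
\end{theorem}

For $q=2$, the constant in \eqref{eucl} is the one produced by the proof in \cite{ACP}. Even in this case the theorem improves on \eqref{acp}: the domain may be unbounded, the condition $f\in L^{p'}$ is dropped, and the bound for $V$ does not depend on $n$, $p$ or $\vr$.

In Section \ref{sec:opt} we prove the following optimality statements.
\begin{itemize}
\item The constant in \eqref{sharp} is the best possible, for every $n$, $p$ and $q$.
\item The constant in \eqref{eucl} is optimal up to a factor $\sqrt2$, for each individual domain and weight.
\item No estimate like \eqref{eucl} holds for $q=1$ or for $q>2$, even when $\vr\equiv1$. In particular, the interior gain $\sigma_0$ of \cite{DKM} is lost at the boundary of a convex domain.
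\end{itemize}

A solution of finite energy need not exist when $f$ is poorly integrable. The next theorem supplies a weighted counterpart of the generalized solutions of \cite{CM17}, whose absence is pointed out in \cite{ACP}, and covers the endpoint $q=1$. We write $T_t(s)=\max\{-t,\min\{s,t\}\}$.

\begin{theorem}\label{thm:L1}
Let $\Omega$ be bounded, and let $f\in L^1(\Omega;\vr)$ satisfy $\int_\Omega f\,d\mu=0$. There is a unique field $V$ such that $\A(\nabla u_k)\to V$ in measure whenever $u_k$ are weak solutions with data $f_k\to f$ in $L^1(\Omega;\vr)$. One has $V=\A(\nabla u)$, where $T_tu\in W^{1,p}(\Omega;\vr)$ for all $t>0$ and $\nabla u$ stands for $\nabla T_tu$ on $\{|u|<t\}$. The field $V$ is approximately differentiable a.e., and its approximate gradient satisfies \eqref{equiv} and
\begin{equation}\label{w11}
\mu\big(\{|\nabla V|_*>t\}\big)\le\frac2t\,\|f\|_1\qquad\text{for all }t>0.
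\end{equation}
If $f\in L^q(\Omega;\vr)$ with $1<q\le2$, then $V\in W^{1,q}(\Omega;\vr)$, and \eqref{weak} and \eqref{sharp}--\eqref{first} hold.
\end{theorem}

We turn to local solutions. Their $W^{1,2}$ regularity at the boundary is proved in \cite[Theorems 1.2--1.3]{ACP} for weights that are continuous on $\overline\Omega$ and, when $p>2$, are powers of concave functions. Neither assumption is needed.

\begin{theorem}\label{thm:loc}
Let $1<q\le2$ and $0<r<R$, and let $B_r\subset B_R$ be concentric balls meeting $\Omega$. Assume that $f\in L^q(\Omega\cap B_R;\vr)$, and that $u\in W^{1,p}(\Omega\cap B_R;\vr)$ satisfies \eqref{weak} for all $\vp\in C^\infty_c(B_R)$. Then $V\in W^{1,q}(\Omega\cap B_r;\vr)$, \eqref{equiv} holds, and
\begin{align}
\big\||\nabla V|_*\big\|_{q,\Omega\cap B_r}&\le\frac1{q-1}\Big(\|f\|_{q,\Omega\cap B_R}+\frac q{R-r}\|V\|_{q,\Omega\cap B_R}\Big),\label{loc1}\\
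\|V\|_{q,\Omega\cap B_r}&\le C\big(\|f\|_{q,\Omega\cap B_R}+\|\nabla u\|_{p,\Omega\cap B_R}^{p-1}\big),\label{loc2}
\end{align}
where $C$ depends only on $p,q,\Omega,\vr$ and the two balls.
\end{theorem}

Let us describe the proofs and their sources. The quadratic estimate comes from the Reilly identity of \cite{ACP}. To go below $q=2$ we compare $u$ with the minimizer of an $L^1$-penalized energy. For quasilinear equations this construction is due to \cite{DKM}. We carry it out on the whole of $\Omega$ with the natural boundary condition, so that no cut-off error arises and no doubling property of $\mu$ is required. In place of Chebyshev's inequality we use Burkholder's function \cite{Bu}, through the integral representation of Baernstein and Montgomery-Smith \cite{BM}; compare \cite{Gu,Ag} for the linear theory. Estimate \eqref{first} combines the same comparison with a two-point maximum principle in the style of \cite{AC}.

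Theorem \ref{thm:loc} needs two more ideas. The first is to absorb the cut-off function into the weight, which turns a local solution into a global one. The second addresses the integrability of $V$ when $q>p'$. A log-concave weight need not support a Sobolev inequality with any gain in the exponent. We use a logarithmic gain instead, and test Reilly's identity with a power of $|V|$ whose exponent varies in space.

Section \ref{sec:prel} collects preliminary facts, and Section \ref{sec:log} contains the logarithmic inequality. In Section \ref{sec:fund} we prove all the a priori estimates. Theorems \ref{thm:main}--\ref{thm:L1} are deduced in Section \ref{sec:glob}, and Theorem \ref{thm:loc} in Section \ref{sec:loc}. Optimality is discussed in Section \ref{sec:opt}.

\section{Preliminaries}\label{sec:prel}

The function $h$ is locally Lipschitz in $\Omega$ and bounded below on bounded sets. In particular, $\mu$ is finite on bounded sets. For bounded $\Omega$ we shall use the Poincar\'e inequality \cite[Lemma 3.1]{ACP}
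\begin{equation}\label{poinc}
\|v-c_v\|_p\le C(p)\,d_\Omega\|\nabla v\|_p,\qquad v\in W^{1,p}(\Omega;\vr),
\end{equation}
where $c_v$ is the $\mu$-mean of $v$. By Chebyshev's inequality, $c_v$ may also be taken to be a median. Applying \eqref{poinc} to truncations, we see that weak solutions in a bounded domain belong to $W^{1,p}(\Omega;\vr)$.

\subsection{Test functions and stability}

\begin{lemma}\label{lem:test}
If $u$ is a weak solution, then \eqref{weak} holds for every $\vp\in W^{1,p}_{loc}(\Omega)$ such that $\nabla\vp\in L^p(\Omega;\vr)$, $f\vp\in L^1(\Omega;\vr)$ and $\mu(\{|\vp|>\delta\})<\infty$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Approximating $\vp$ by $T_{1/\delta}\vp-T_\delta\vp$, we may assume that $\vp\in L^\infty\cap L^p(\Omega;\vr)$. Multiplying by cut-off functions whose gradients tend to zero uniformly, we may also assume that $\vp$ has bounded support.

Suppose that $0\in\Omega$, and set $\vp_t(x)=\vp(tx)$ for $\frac12<t<1$. On bounded subsets of $\Omega$ we have $h(tx)\le th(x)+(1-t)h(0)\le h(x)+C$. Hence these dilations are uniformly bounded on the functions of $L^p(\Omega;\vr)$ supported in a fixed ball. Since $C_c(\Omega)$ is dense in $L^p(\Omega;\vr)$, it follows that $\vp_t\to\vp$ in $W^{1,p}(\Omega;\vr)$ as $t\to1$. Each $\vp_t$ is defined in the neighbourhood $t^{-1}\Omega$ of $\overline\Omega$, and can be mollified. We obtain uniformly bounded functions in $C_c^\infty(\R^n)$, supported in a fixed ball, which converge to $\vp$ in $W^{1,p}(\Omega;\vr)$ and a.e. This suffices to pass to the limit in \eqref{weak}.
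\end{proof}

Consequently, if $\Omega$ is bounded and $f\in L^{p'}(\Omega;\vr)$ has mean zero, the weak solutions are the minimizers in $W^{1,p}(\Omega;\vr)$ of
\[
\mathcal F(v)=\int_\Omega\Big(\frac1p|\nabla v|^p-fv\Big)d\mu .
\]
By \eqref{poinc} they exist, are unique up to additive constants, and satisfy
\begin{equation}\label{energy}
\|V\|_{p'}=\|\nabla u\|_p^{p-1}\le C(p)\,d_\Omega\|f\|_{p'}.
\end{equation}
The next lemma follows the truncation method of \cite{B6}.

\begin{lemma}\label{lem:stab}
Let $\Omega$ be bounded, and let $u_k$ be weak solutions whose data $f_k$ converge in $L^1(\Omega;\vr)$. Then $\nabla u_k$ converges in measure, to a limit that depends only on $\lim f_k$.
\end{lemma}

\begin{proof}
Normalize $u_k$ to have median zero. Testing with $T_tu_k$ and using \eqref{poinc}, we get
\begin{equation}\label{trunc}
\|\nabla T_tu_k\|_p^p\le Ct,\qquad \mu(\{|u_k|\ge t\})+\mu(\{|\nabla u_k|\ge t\})\le Ct^{1-p}.
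\end{equation}
Testing the difference of two equations with $T_{2t}(u_k-u_l)$ gives
\[
\int_{\{|u_k-u_l|<2t\}}\big(\A(\nabla u_k)-\A(\nabla u_l)\big)\cdot(\nabla u_k-\nabla u_l)\,d\mu\le2t\|f_k-f_l\|_1 .
\]
The integrand is nonnegative. It is at least some $c(\delta,t)>0$ wherever both gradients are smaller than $t$ and differ by more than $\delta$. Hence
\[
\mu(\{|\nabla u_k-\nabla u_l|>\delta\})\le Ct^{1-p}+\frac{2t}{c(\delta,t)}\|f_k-f_l\|_1 ,
\]
and $\nabla u_k$ is a Cauchy sequence in measure. The last assertion follows by interlacing two sequences.
\end{proof}

\subsection{The structure of $\nabla V$}

We write $\nabla V=(\partial_jV^i)_{i,j}$. Let $I_p$ be the closed interval with endpoints $1$ and $p-1$. For a unit vector $\sigma$ and $m\in I_p$, set
\[
P(\sigma,m)=\mathrm{Id}+(m-1)\,\sigma\otimes\sigma,\qquad \M(\sigma,m)=\{P(\sigma,m)S:\ S=S^T\}.
\]
With $P=P(\sigma,m)$, a matrix $X$ belongs to $\M(\sigma,m)$ if and only if $P^{-1/2}XP^{1/2}$ is symmetric. In this case $|X|_*:=(\tr X^2)^{1/2}=|P^{-1/2}XP^{1/2}|$. In an orthonormal basis beginning with $\sigma$ we have $X=\left(\begin{smallmatrix}a&mb^T\\ b&N\end{smallmatrix}\right)$ with $N$ symmetric, so that
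\[
|X|_*^2=a^2+2m|b|^2+|N|^2,\qquad |X|^2=a^2+(1+m^2)|b|^2+|N|^2,
\]
and $X^2\sigma\cdot\sigma=a^2+m|b|^2$. Therefore
\begin{equation}\label{alg}
|X|_*\le|X|\le\kappa_p|X|_*,\qquad 0\le X^2\sigma\cdot\sigma\le|X|_*^2 .
\end{equation}

We call a field $V\in W^{1,1}_{loc}$ \emph{admissible} if $\nabla V\in\M(V/|V|,p-1)$ a.e. on $\{V\ne0\}$. Since $\nabla V=0$ a.e. on $\{V=0\}$, admissible fields satisfy \eqref{equiv}.

\begin{lemma}\label{lem:lsc}
Let $1<q\le2$, let $\Omega_j$ be open sets increasing to $\Omega$, and let $V_j\in W^{1,q}_{loc}(\Omega_j)$ converge a.e. to $V$. Assume that $\nabla V_j\in\M(\sigma_j,m_j)$ a.e., where $(\sigma_j,m_j)\to(V/|V|,p-1)$ a.e. on $\{V\neq0\}$. This is the case, in particular, if the $V_j$ are admissible. If
\[
L=\liminf_{j\to\infty}\big\||\nabla V_j|_*\big\|_{q,\Omega_j}<\infty,
\]
then $V\in W^{1,q}_{loc}(\Omega)$, $V$ is admissible, and $\||\nabla V|_*\|_q\le L$.
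\end{lemma}

\begin{proof}
Pass to a subsequence realizing $L$. By \eqref{alg}, the Poincar\'e inequality on balls and the a.e. convergence, $V_j\rightharpoonup V$ in $W^{1,q}_{loc}(\Omega)$. The matrices $P_j=P(\sigma_j,m_j)$ and their inverses are uniformly bounded, and $P_j\to P=P(V/|V|,p-1)$ a.e. on $\{V\ne0\}$. Thus, for every compact set $K\subset\Omega$,
\begin{equation}\label{wconv}
P_j^{-1/2}\,\nabla V_j\,P_j^{1/2}\rightharpoonup P^{-1/2}\,\nabla V\,P^{1/2}\quad\text{in }L^q(K\cap\{V\ne0\};\vr).
\end{equation}
The limit is symmetric, and we conclude by weak lower semicontinuity of the norm.
\end{proof}

\section{A logarithmic Poincar\'e inequality}\label{sec:log}

The following lemma is needed only for Theorem \ref{thm:loc}. The essential point is that $\theta$ may be arbitrarily small.

\begin{lemma}\label{lem:log}
Let $\Omega$ be bounded, and let $\theta,M>0$. There exist a compact set $K\subset\Omega$ and a constant $C$ such that
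\[
\int_Gv^2\log^2(e+v)\,d\mu\le\theta\int_G|\nabla v|^2\,d\mu+C
\]
for every convex domain $G$ with $K\subset G\subset\Omega$, and every Lipschitz function $v\ge0$ on $G$ with $\int_Gv\,d\mu\le M$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Q\subset\Omega$ be a convex domain of diameter at most $\delta$. Let $w\ge0$ be a Lipschitz function on $Q$ with $\mu(\{w>0\})\le a\,\mu(Q)$, where $0<a<1$. We claim that
\begin{equation}\label{fk}
\log(1/a)\,\|w\|_{2,Q}\le2\delta\,\|\nabla w\|_{2,Q}.
\end{equation}
The argument is that of Bobkov \cite{Bo}. Set $\psi=w^2$ and
\[
\psi_t(x)=\sup\{\psi(y):\ y\in Q,\ |y-x|\le t\delta\},\qquad 0<t<1.
\]
For $\tau>0$ and $E=\{\psi>\tau\}$ we have $(1-t)E+tQ\subset\{\psi_t>\tau\}$. By Pr\'ekopa's inequality \cite{Pr},
\[
\mu\big((1-t)E+tQ\big)\ge\mu(E)^{1-t}\mu(Q)^t\ge a^{-t}\mu(E).
\]
Integration in $\tau$ gives $\int_Q\psi_t\,d\mu\ge a^{-t}\int_Q\psi\,d\mu$. Differentiating at $t=0$, by Rademacher's theorem and dominated convergence, we get $\delta\int_Q|\nabla\psi|\,d\mu\ge\log(1/a)\int_Q\psi\,d\mu$. Now \eqref{fk} follows from the Cauchy--Schwarz inequality.

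\emph{Step 2.} By means of a grid of cubes, partition $\Omega$, up to a null set, into finitely many convex domains $Q_i$ of diameter at most $\delta$. Choose a closed ball in each $Q_i$. Let $K$ be the union of these balls, and let $m_0>0$ be the least of their measures.

Set $w_k=\min\{(v-2^k)_+,2^k\}$. Then $\mu(\{w_k>0\})\le2^{-k}M\le e^{-k/2}m_0$ for all $k\ge k_0$, with $k_0=k_0(M,m_0)\geq1$. Applying \eqref{fk} on each $Q_i\cap G$ and summing, we find
\[
k^2\int_Gw_k^2\,d\mu\le16\,\delta^2\int_{\{2^k<v<2^{k+1}\}}|\nabla v|^2\,d\mu,\qquad k\ge k_0 .
\]
On $\{2^{k+1}\le v<2^{k+2}\}$ we have $v^2\log^2(e+v)\le c\,k^2w_k^2$, with $c$ an absolute constant. The set $\{v<2^{k_0+1}\}$ contributes a bounded amount. It remains to sum over $k\ge k_0$, having chosen $\delta$ so that $16c\,\delta^2=\theta$.
\end{proof}

\section{Fundamental estimates for bounded data}\label{sec:fund}

In this section $\Omega$ is bounded, $f\in L^\infty(\Omega)$, and $u$ is a weak solution to \eqref{eq}.

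\subsection{Consequences of convexity}

\begin{proposition}\label{prop:L2}
The field $V$ belongs to $W^{1,2}(\Omega;\vr)$, is admissible, and satisfies
\[
\|V\|_\infty\le\frac{d_\Omega}2\|f\|_\infty,\qquad\big\||\nabla V|_*\big\|_2\le\|f\|_2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Regularization.} Let $\Omega_j\Subset\Omega$ be smooth, strictly convex domains increasing to $\Omega$. By mollification, choose convex functions $h_j\in C^\infty(\overline\Omega_j)$ with $|h_j-h|\le1/j$, and set $d\mu_j=e^{-h_j}dx$. Mollifying $f$ and subtracting constants, we find $f_j\in C^\infty(\overline\Omega_j)$ such that $\int_{\Omega_j}f_j\,d\mu_j=0$, $f_j\to f$ a.e., and $\limsup\|f_j\|_\infty\le\|f\|_\infty$. Let $u_j$ minimize
\[
\mathcal F_j(v)=\int_{\Omega_j}\Big(\frac1p\big(j^{-2}+|\nabla v|^2\big)^{p/2}-f_jv\Big)d\mu_j ,
\]
and vanish at a fixed point of $\Omega_1$. By \cite[Theorem 2]{Li} and Schauder theory, $u_j\in C^\infty(\overline\Omega_j)$; see \cite[Section 5, Step 1]{ACP}. The field $V_j=(j^{-2}+|\nabla u_j|^2)^{(p-2)/2}\nabla u_j$ satisfies
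\begin{equation}\label{eqj}
f_j=-\dv V_j+\nabla h_j\cdot V_j\ \text{ in }\Omega_j,\qquad V_j\cdot\nu=0\ \text{ on }\partial\Omega_j .
\end{equation}
By the chain rule, $\nabla V_j\in\M(\sigma_j,m_j)$, where
\[
\sigma_j=\frac{V_j}{|V_j|},\qquad m_j=1+(p-2)\frac{|\nabla u_j|^2}{j^{-2}+|\nabla u_j|^2}\in I_p,
\]
and $\sigma_j$ is arbitrary where $V_j=0$.

\emph{Step 2. A uniform bound.} The function $\alpha(t)=(j^{-2}+t^2)^{(p-2)/2}t$ is an increasing diffeomorphism of $[0,\infty)$. Fix $M>\|f_j\|_\infty$, and define $\omega$ on $[0,d_\Omega/2)$ by
\[
\omega(0)=0,\qquad\alpha(\omega'(t))=M(d_\Omega/2-t).
\]
Suppose that $Z(x,y)=u_j(y)-u_j(x)-2\omega(|y-x|/2)$ has a positive maximum over $\overline\Omega_j\times\overline\Omega_j$, attained at $(x,y)$. Then $x\ne y$, and we set $\sigma=(y-x)/|y-x|$. If $y\in\partial\Omega_j$, strict convexity gives $\nabla_yZ\cdot\nu=-\omega'\sigma\cdot\nu<0$, which is impossible at a maximum. The same applies to $x$.

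Thus both points are interior, and $\nabla u_j(x)=\nabla u_j(y)=\omega'\sigma$. The variations $(x-t\sigma,y+t\sigma)$ and $(x+t\tau,y+t\tau)$, with $\tau\perp\sigma$, yield
\[
\partial_{\sigma\sigma}u_j(y)-\partial_{\sigma\sigma}u_j(x)\le2\omega'',\qquad\partial_{\tau\tau}u_j(y)-\partial_{\tau\tau}u_j(x)\le0 .
\]
At both points $\dv V_j=\alpha'(\omega')\partial_{\sigma\sigma}u_j+\frac{\alpha(\omega')}{\omega'}\sum_\tau\partial_{\tau\tau}u_j$, the sum being over an orthonormal basis of $\sigma^\perp$. By \eqref{eqj} and the convexity of $h_j$,
\[
f_j(y)-f_j(x)\ge-2\alpha'(\omega')\omega''+\alpha(\omega')\big(\nabla h_j(y)-\nabla h_j(x)\big)\cdot\sigma\ge2M,
\]
a contradiction. Hence $Z\le0$ and $|\nabla u_j|\le\omega'(0)$, so that
\begin{equation}\label{lip}
|V_j|\le\frac{d_\Omega}2\|f_j\|_\infty .
\end{equation}

\emph{Step 3. Convergence.} By \eqref{lip} the functions $u_j$ are uniformly Lipschitz, and a subsequence converges locally uniformly to a Lipschitz function $\bar u$. Lower semicontinuity and minimality give
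\[
\mathcal F(\bar u)\le\liminf\mathcal F_j(u_j)\le\limsup\mathcal F_j(u_j)\le\lim\mathcal F_j(u)=\mathcal F(u).
\]
Therefore $\nabla\bar u=\nabla u$ and $\|\nabla u_j\|_{p,\Omega_j}\to\|\nabla u\|_p$. By uniform convexity, $\chi_{\Omega_j}\nabla u_j\to\nabla u$ in $L^p(\Omega;\vr)$, and a.e. along a subsequence. The first estimate now follows from \eqref{lip}.

\emph{Step 4. Reilly's identity.} Write $X_j=\nabla V_j$, and let $\mathcal B_j$ be the second fundamental form of $\partial\Omega_j$. For a smooth field satisfying \eqref{eqj} and a smooth function $\phi$, the identity of \cite[Proposition 4.2]{ACP} reads
\begin{align*}
\int_{\Omega_j}\phi f_j^2\,d\mu_j={}&\int_{\Omega_j}\Big(\phi\tr X_j^2+\phi\,\nabla^2h_jV_j\cdot V_j+(f_jV_j+X_jV_j)\cdot\nabla\phi\Big)d\mu_j\\
&+\int_{\partial\Omega_j}\phi\,\mathcal B_j(V_j,V_j)\,e^{-h_j}d\mathcal H^{n-1}.
\end{align*}
Since $h_j$ and $\Omega_j$ are convex, for $\phi\ge0$ we obtain
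\begin{equation}\label{reilly}
\int_{\Omega_j}\Big(\phi|X_j|_*^2+(f_jV_j+X_jV_j)\cdot\nabla\phi\Big)d\mu_j\le\int_{\Omega_j}\phi f_j^2\,d\mu_j .
\end{equation}
We take $\phi=1$ and apply Lemma \ref{lem:lsc}.
\end{proof}

\begin{proposition}\label{prop:locL2}
Let $p>2$, and let $B_r\Subset B_R$ be concentric balls. Then
\[
\|V\|_{2,\Omega\cap B_r}\le C\big(\|f\|_{2,\Omega\cap B_R}+\|V\|_{p'}\big),
\]
where $C$ depends only on $p,\Omega,\vr$ and the balls.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\|f\|_{2,\Omega\cap B_R}+\|V\|_{p'}\le1$. We keep the notation of the previous proof, and set $H=(1+|V_j|^2)^{1/2}$. By bounded convergence, for large $j$ we have
\begin{equation}\label{bds}
\int_{\Omega_j\cap B_R}f_j^2\,d\mu\le2,\qquad\int_{\Omega_j}H^{p'}d\mu\le M:=\mu(\Omega)+2 .
\end{equation}
Let $r_1=(r+R)/2$. Choose $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r_1}$. Choose also a smooth function $s:\R^n\to[p',2]$ with $s=2$ on $B_r$ and $s=p'$ outside $B_{r_1}$. Define
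\[
\phi=\eta^2H^{s-2},\qquad v=\eta H^{s/2},\qquad\zeta=2\nabla\eta+\eta\log H\,\nabla s .
\]
Then
\[
\nabla\phi=(s-2)\,\phi\,H^{-2}X_j^TV_j+\phi^{1/2}H^{s/2-1}\zeta,\qquad|\nabla v|\le\phi^{1/2}|X_j|+H^{s/2}|\zeta| .
\]
By \eqref{alg}, the quantity $X_jV_j\cdot X_j^TV_j=X_j^2V_j\cdot V_j$ lies between $0$ and $H^2|X_j|_*^2$. Hence \eqref{reilly} gives
\[
(p'-1)\int_{\Omega_j}\phi|X_j|_*^2\,d\mu_j\le\int_{\Omega_j}\Big(\phi f_j^2+\phi|f_j||X_j|+\phi^{1/2}H^{s/2}|\zeta|\big(|f_j|+|X_j|\big)\Big)d\mu_j .
\]
We use \eqref{alg} and Young's inequality, and then replace $\mu_j$ by the comparable measure $\mu$. Since $\phi\le\eta^2$, we obtain
\[
\int_{\Omega_j}|\nabla v|^2\,d\mu\le C(p)\int_{\Omega_j}\big(\eta^2f_j^2+H^s|\zeta|^2\big)\,d\mu .
\]
Where $\nabla\eta\ne0$ we have $s=p'$. Where $\nabla s\ne0$ we have $\eta=1$ and $\log H\le2\log v$. Therefore $H^s|\zeta|^2\le C\big(H^{p'}+v^2\log^2(e+v)\big)$, and \eqref{bds} yields
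\[
\int_{\Omega_j}|\nabla v|^2\,d\mu\le C_1+C_1\int_{\Omega_j}v^2\log^2(e+v)\,d\mu ,
\]
with $C_1$ independent of $u$, $f$ and $j$.

Since $v\le H^{p'}$, for large $j$ we may apply Lemma \ref{lem:log} with $G=\Omega_j$ and $\theta=1/(2C_1)$. All the integrals being finite, we deduce that $\int_{\Omega_j}v^2\log^2(e+v)\,d\mu\le C$. As $v\ge|V_j|$ on $B_r$, the conclusion follows from Fatou's lemma.
\end{proof}

\subsection{A comparison problem}

The next lemma adapts the construction described in \cite[Section 1.3]{DKM} to the weighted Neumann problem, and allows for a variable threshold.

\begin{lemma}\label{lem:dec}
Let $\Lambda$ be a measurable function on $\Omega$, lying between two positive constants. There exist a weak solution $v$, with datum $g$ and stress field $W$, and a measurable set $E\subset\Omega$, such that:
\begin{enumerate}
\item[(a)] $|g|\le\Lambda$ a.e. in $\Omega$, and $|g|=\Lambda$ a.e. in $E$;
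\item[(b)] $W=V$, $\nabla W=\nabla V$ and $g=f$ a.e. in $\Omega\setminus E$;
\item[(c)] $\int_E\Lambda\,d\mu\le\int_E|f|\,d\mu$;
\item[(d)] $\|W\|_{p'}\le\|V\|_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{poinc}, the functional
\[
v\mapsto\int_\Omega\Big(\frac1p|\nabla v|^p+\Lambda|v-u|\Big)d\mu
\]
has a minimizer $v\in W^{1,p}(\Omega;\vr)$. Set $w=v-u$, $E=\{w\ne0\}$ and $W=\A(\nabla v)$. Comparison with $u$ gives (d).

Comparison with $v+t\vp$ shows that $|\int_\Omega W\cdot\nabla\vp\,d\mu|\le\int_\Omega\Lambda|\vp|\,d\mu$ for all $\vp\in W^{1,p}(\Omega;\vr)$. By duality, $v$ is a weak solution with a datum $g$ such that $|g|\le\Lambda$. Comparison with $v+tw$ gives $\int_\Omega(gw+\Lambda|w|)\,d\mu=0$. Hence $g=-\Lambda\operatorname{sgn}w$ in $E$, and (a) holds.

Testing both equations with $T_\delta w/\delta$ and using the monotonicity of $\A$, we get $\int_\Omega(g-f)\,\delta^{-1}T_\delta w\,d\mu\ge0$. Letting $\delta\to0$ proves (c).

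Finally, $\nabla w=0$ a.e. on $\{w=0\}$, so that $W=V$ a.e. outside $E$. Both fields belong to $W^{1,2}_{loc}(\Omega)$ by Proposition \ref{prop:L2}, so their gradients agree there as well. Since $f=-\dv V+\nabla h\cdot V$ and $g=-\dv W+\nabla h\cdot W$ a.e., (b) follows.
\end{proof}

\subsection{Estimates in $L^q$}

\begin{proposition}\label{prop:Lq}
Inequality \eqref{sharp} holds for $1<q\le2$, and \eqref{first} holds for $1<q\le\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1.} In proving \eqref{sharp} we may assume that $q<2$, by Proposition \ref{prop:L2}. For $\lambda>0$ and $a,b\ge0$, set
\[
U_\lambda(a,b)=\begin{cases}b^2-a^2&\text{if }a+b\le\lambda,\\ \lambda^2-2\lambda a&\text{if }a+b>\lambda.\end{cases}
\]
The two expressions differ by $b^2-(\lambda-a)^2$. Hence
\begin{equation}\label{U}
U_\lambda\le\lambda^2-2\lambda a\ \text{ always},\qquad U_\lambda\le b^2-a^2\ \text{ if }a\le\lambda .
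\end{equation}

Now let $a=|f|$ and $b=|\nabla V|_*$, and apply Lemma \ref{lem:dec} with $\Lambda\equiv\lambda$. Proposition \ref{prop:L2}, applied to $v$, and properties (a)--(c) give
\[
\int_{\Omega\setminus E}(b^2-a^2)\,d\mu\le\lambda^2\mu(E)\le\int_E(2\lambda a-\lambda^2)\,d\mu .
\]
Since $a=|g|\le\lambda$ outside $E$, we infer from \eqref{U} that
\begin{equation}\label{key}
\int_\Omega U_\lambda(a,b)\,d\mu\le0\qquad\text{for every }\lambda>0 .
\end{equation}

\emph{Step 2.} A direct computation shows that
\[
\int_0^\infty\lambda^{q-3}U_\lambda(a,b)\,d\lambda=\frac2{q(2-q)}\,(a+b)^{q-1}\Big(b-\frac a{q-1}\Big),
\]
while $\int_0^\infty\lambda^{q-3}|U_\lambda|\,d\lambda\le C(q)(a+b)^q$, which is $\mu$-integrable. By Fubini's theorem, \eqref{sharp} follows from \eqref{key} and Burkholder's inequality \cite{Bu}
\begin{equation}\label{burk}
b^q-\Big(\frac a{q-1}\Big)^q\le q^{2-q}(a+b)^{q-1}\Big(b-\frac a{q-1}\Big).
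\end{equation}
For completeness we check \eqref{burk}. By homogeneity, it amounts to the nonnegativity on $[0,1]$ of
\[
\Gamma(a)=q^{2-q}(1-q'a)-(1-a)^q+\Big(\frac a{q-1}\Big)^q .
\]
At $a=1/q'$ we have $\Gamma=\Gamma'=0$ and $\Gamma''>0$. Since $\Gamma''$ is decreasing, it suffices to show that $\Gamma(1)\ge0$, that is, $q^{2-q}(q-1)^{q-1}\le1$. By the weighted arithmetic--geometric mean inequality, this product is at most $(2-q)q+(q-1)^2=1$.

\emph{Step 3.} Let $V^*$ and $f^*$ be the decreasing rearrangements of $|V|$ and $|f|$ with respect to $\mu$, and set $f^{**}(t)=t^{-1}\int_0^tf^*$. Fix $t\in(0,\mu(\Omega))$, and apply Lemma \ref{lem:dec} with $\Lambda\equiv\lambda>f^{**}(t)$. Then $\mu(E)<t$, for otherwise (c) would give $\lambda\le f^{**}(\mu(E))\le f^{**}(t)$. Outside $E$ we have $|V|=|W|\le\lambda d_\Omega/2$, by Proposition \ref{prop:L2}. Therefore
\[
V^*(t)\le\frac{d_\Omega}2f^{**}(t),
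\]
and \eqref{first} follows from Hardy's inequality $\|f^{**}\|_{L^q}\le q'\|f^*\|_{L^q}$.
\end{proof}

\begin{proposition}\label{prop:locLq}
Let $p'<q\le2$, and let $B_r\Subset B_R$ be concentric balls. Then
\[
\|V\|_{q,\Omega\cap B_r}\le C\big(\|f\|_{q,\Omega\cap B_R}+\|V\|_{p'}\big),
\]
where $C$ depends only on $p,q,\Omega,\vr$ and the balls.
\end{proposition}

\begin{proof}
Set $D=\Omega\cap B_R$. By Proposition \ref{prop:locL2} and homogeneity, we may assume that $q<2$ and $\|f\|_{q,D}+\|V\|_{p'}\le1$. For $\lambda\ge1$, let
\[
N(\lambda)=\int_D\min\{f^2,\lambda|f|\}\,d\mu .
\]
Apply Lemma \ref{lem:dec} with $\Lambda=\lambda$ in $D$ and $\Lambda=|f|+1$ elsewhere. By (c) we have $\lambda\mu(E\cap D)\le\int_{E\cap D}|f|\,d\mu$, whence
\[
\lambda^2\mu(E\cap D)\le2\lambda\int_{D\cap\{|f|>\lambda/2\}}|f|\,d\mu\le4N(\lambda),\qquad\|g\|_{2,D}^2\le5N(\lambda).
\]
Proposition \ref{prop:locL2}, applied to $v$, and (d) now give
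\[
\mu\big(B_r\cap\{|V|>\lambda\}\big)\le\mu(E\cap D)+\lambda^{-2}\|W\|^2_{2,\Omega\cap B_r}\le C\lambda^{-2}\big(1+N(\lambda)\big).
\]
We multiply by $\lambda^{q-1}$ and integrate over $(1,\infty)$. Since $\int_0^\infty\lambda^{q-3}N(\lambda)\,d\lambda=C(q)\|f\|_{q,D}^q$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:L1}}\label{sec:glob}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} We construct approximating problems with bounded data in bounded domains. Let $\Omega_j\Subset\Omega$ be convex domains increasing to $\Omega$, and set $\gamma=|f|^{q-2}f\in L^{q'}(\Omega;\vr)$. Let $\Psi_j$ be the even convex function with $\Psi_j(0)=0$ and $\Psi_j'(t)=\min\{t^{q'-1},j\}$ for $t\ge0$. Then
\begin{equation}\label{Psi}
|t|-1\le\Psi_j(t)\le\frac{|t|^{q'}}{q'},\qquad|\Psi_j'|^q\le q'\Psi_j .
\end{equation}
Define
\begin{align*}
\mathcal J_j(w)&=\int_{\Omega_j}\Big(\frac1p|\nabla u+\nabla w|^p+\Psi_j(\gamma-w)\Big)d\mu,\\
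\mathcal J(w)&=\int_\Omega\Big(\frac1p|\nabla u+\nabla w|^p+\frac1{q'}|\gamma-w|^{q'}\Big)d\mu,
\end{align*}
and let $w_j$ minimize $\mathcal J_j$ in $W^{1,p}(\Omega_j)$. Then $u_j=u+w_j$ is a weak solution in $\Omega_j$, with the bounded datum $f_j=\Psi_j'(\gamma-w_j)$.

\emph{Step 2.} We have $\mathcal J_j(w_j)\le\mathcal J_j(0)\le\mathcal J(0)<\infty$. By \eqref{Psi}, a subsequence of $w_j$ converges to some $w$, weakly in $W^{1,p}_{loc}(\Omega)$ and a.e. Each of the two terms of the functional is lower semicontinuous along this sequence, so $\mathcal J(w)\le\mathcal J(0)$. In particular $\nabla w\in L^p(\Omega;\vr)$ and $w\in L^{q'}(\Omega;\vr)$. By convexity and Lemma \ref{lem:test},
\[
\mathcal J(w)\ge\mathcal J(0)+\int_\Omega(V\cdot\nabla w-fw)\,d\mu=\mathcal J(0),
\]
with strict inequality unless $w=0$. Thus $w=0$, and each term of $\mathcal J_j(w_j)$ converges to the corresponding term of $\mathcal J(0)$.

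The convergence of the first term and uniform convexity give $\chi_{\Omega_j}\nabla u_j\to\nabla u$ in $L^p(\Omega;\vr)$, hence a.e. along a subsequence. The convergence of the second term and \eqref{Psi} give
\[
\limsup_{j\to\infty}\|f_j\|_{q,\Omega_j}\le\|f\|_q .
\]
By Propositions \ref{prop:L2} and \ref{prop:Lq}, applied to $u_j$, and by Lemma \ref{lem:lsc}, the field $V$ belongs to $W^{1,q}_{loc}(\Omega)$, is admissible, and satisfies \eqref{sharp}. This implies \eqref{equiv} and \eqref{eucl}.

\emph{Step 3.} Let $\Omega$ be bounded and $f\in L^q(\Omega;\vr)$. In proving \eqref{first} we may assume that $1<q<\infty$, by Proposition \ref{prop:L2}. Let $u_k$ be weak solutions with data
\begin{equation}\label{fk2}
f_k=T_kf-\frac1{\mu(\Omega)}\int_\Omega T_kf\,d\mu .
\end{equation}
Since $f$ has mean zero by \eqref{weak}, we have $f_k\to f$ in $L^q(\Omega;\vr)$. By Lemma \ref{lem:stab}, $\nabla u_k\to\nabla u$ in measure. Inequality \eqref{first} follows from Proposition \ref{prop:Lq} and Fatou's lemma.
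\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
\emph{Step 1.} Let $u_k$ be the weak solutions with data \eqref{fk2} and median zero, and let $V_k$ be their stress fields. Lemma \ref{lem:stab} gives the existence and uniqueness of $V$, and we may assume that $V_k\to V$ a.e. By \eqref{trunc} and Rellich's theorem on compact subsets, a subsequence of $u_k$ converges a.e. to a finite function $u$, and $T_tu_k\rightharpoonup T_tu$ in $W^{1,p}(\Omega;\vr)$. On $\{|u|<t\}$ the gradients $\nabla T_tu_k$ converge a.e. to $\A^{-1}(V)$. Hence $V=\A(\nabla u)$.

If $f\in L^q(\Omega;\vr)$, then \eqref{sharp}--\eqref{first} follow from Proposition \ref{prop:Lq}, Lemma \ref{lem:lsc} and Fatou's lemma. Moreover $V_k\rightharpoonup V$ in $L^q(\Omega;\vr)$, which gives \eqref{weak}.

\emph{Step 2.} Fix $t>0$, and apply Lemma \ref{lem:dec} to $u_k$ with $\Lambda\equiv t$. The resulting $g_k$, $W_k$ and $E_k$ satisfy
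\[
\mu(E_k)\le\frac{\|f_k\|_1}t,\qquad\|g_k\|_2^2\le t\|g_k\|_1\le t\|f_k\|_1 .
\]
By Proposition \ref{prop:L2}, the sequence $W_k$ is bounded in $W^{1,2}(\Omega;\vr)$, so a subsequence converges a.e. to a field $W$. By Lemma \ref{lem:lsc}, $W$ is admissible and $\||\nabla W|_*\|_2^2\le t\|f\|_1$. Almost every point of $\{V\ne W\}$ belongs to $E_k$ for all large $k$, whence $\mu(\{V\ne W\})\le\|f\|_1/t$.

At almost every point of $\{V=W\}$ the field $V$ is approximately differentiable, with gradient $\nabla W$. Since $t$ is arbitrary, $V$ is approximately differentiable and satisfies \eqref{equiv} a.e. Finally,
\[
\mu(\{|\nabla V|_*>t\})\le\mu(\{V\ne W\})+t^{-2}\big\||\nabla W|_*\big\|_2^2\le\frac2t\|f\|_1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

\emph{Step 1. A change of weight.} Set $D=\Omega\cap B_R$. Let $0<\ell<R$, and let $a>1$ be such that $f,V\in L^a(D;\vr)$. If $x_0$ is the centre of the balls, the function
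\[
\eta(x)=\min\Big\{1,\frac{R-|x-x_0|}{R-\ell}\Big\}
\]
is positive and concave in $B_R$. Hence $\tilde\vr=\eta^a\vr$ is log-concave in the convex domain $D$, and it agrees with $\vr$ in $\Omega\cap B_\ell$.

Since $f,V\in L^1(D;\vr)$, identity \eqref{weak} on $D$ extends to Lipschitz test functions vanishing on $\partial B_R$. Testing with $\eta^a\vp$, where $\vp\in C_c^\infty(\R^n)$, we find that $u$ is a weak solution to the Neumann problem in $D$, with weight $\tilde\vr$ and datum $\tilde f=f-a\,V\cdot\nabla\eta/\eta$. Moreover,
\begin{equation}\label{tilde}
\|\tilde f\|_{L^a(D;\tilde\vr)}=\|\eta f-a\,V\cdot\nabla\eta\|_{a,D}\le\|f\|_{a,D}+\frac a{R-\ell}\|V\|_{a,D}.
\end{equation}

\emph{Step 2. Proof of \eqref{loc2}.} If $q\le p'$, this is H\"older's inequality. If $q>p'$, we use Step 1 with $a=p'$ and $\ell=(r+R)/2$. Define $\tilde f_k$ as in \eqref{fk2}, with $\tilde f,D,\tilde\vr$ in place of $f,\Omega,\vr$, and let $V_k$ be the stress fields of the corresponding solutions. Then $\tilde f_k\to\tilde f$ in $L^{p'}(D;\tilde\vr)$. Since $\tilde f=f$ in $\Omega\cap B_\ell$, we also have $\tilde f_k\to f$ in $L^q(\Omega\cap B_\ell;\vr)$. By Proposition \ref{prop:locLq} and \eqref{energy},
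\[
\|V_k\|_{q,\Omega\cap B_r}\le C\big(\|\tilde f_k\|_{q,\Omega\cap B_\ell}+\|\tilde f_k\|_{L^{p'}(D;\tilde\vr)}\big).
\]
Lemma \ref{lem:stab} shows that $V_k\to V$ in measure. Fatou's lemma, \eqref{tilde} and H\"older's inequality now give \eqref{loc2}.

\emph{Step 3. Conclusion.} If $V\in L^q(D;\vr)$, we use Step 1 with $a=q$ and $\ell=r$. Theorem \ref{thm:main} and \eqref{tilde} show that $V\in W^{1,q}(\Omega\cap B_r;\vr)$, and give \eqref{equiv} and \eqref{loc1}. Otherwise, Step 2 allows us to apply the same argument with $R$ replaced by any radius in $(r,R)$. This proves the asserted regularity, while \eqref{loc1} is trivial. \qed

\section{Some remarks on optimality}\label{sec:opt}

\begin{proposition}
For every $n$, $p$ and $1<q\le2$, the constant $1/(q-1)$ in \eqref{sharp} cannot be decreased, even among bounded domains.
\end{proposition}

\begin{proof}
Let $\Omega=(-L,L)\times(0,1)^{n-1}$ and $\vr=e^{x_1}$. Fix a nonzero $\chi\in C_c^\infty(-1,1)$, and set $\psi(t)=e^{-t/q}\chi(t/L)$. Then $V=\psi(x_1)e_1$ is the stress field of a weak solution depending only on $x_1$, with $f=-\psi'-\psi$ and $|\nabla V|_*=|\psi'|$. As $L\to\infty$,
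\[
\frac{\||\nabla V|_*\|_q}{\|f\|_q}=\frac{\|\chi/q-\chi'/L\|_{L^q(-1,1)}}{\|\chi/q'+\chi'/L\|_{L^q(-1,1)}}\longrightarrow\frac1{q-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
Fix $\Omega$, $\vr$, $p$ and $1\le q\le2$. If $\|\nabla V\|_q\le C\|f\|_q$ for all weak solutions with $V\in C_c^\infty(\Omega;\R^n)$, then $q>1$ and
\[
C\ge\frac{\kappa_p}{\sqrt2\,(q-1)} .
\]
\end{proposition}

\begin{proof}
Take a nonconstant radial function whose stress field is smooth and supported in a small annulus inside $\Omega$. Modify it near a noncritical point so that it becomes affine there, without creating critical points. After a rotation and a multiplication by a constant, we obtain $u_0$ with $\A(\nabla u_0)\in C_c^\infty(\Omega;\R^n)$ and $\nabla u_0=e_1$ on a cube $Q\Subset\Omega$.

Let $z\in C_c^\infty(Q)$, and let $\varepsilon>0$ be small. Divide $Q$ into $k^n$ equal cubes, and in each of them add to $u_0$ a translate of $\varepsilon k^{-1}z(k\,\cdot)$. Apply the assumed estimate, divide by $k$, and let $k\to\infty$. The term $\nabla h\cdot V$ stays bounded, and the weight produces the same factor on both sides. Thus, in unweighted norms,
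\[
\|\nabla\A(e_1+\varepsilon\nabla z)\|_{L^q}\le C\|\dv\A(e_1+\varepsilon\nabla z)\|_{L^q}.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\|P\nabla^2z\|_{L^q}\le C\|\tr(P\nabla^2z)\|_{L^q}$, with $P=P(e_1,p-1)$. By scaling, this holds for all $z\in C_c^\infty(\R^n)$. Keeping only the entries $(1,2)$ and $(2,1)$ on the left, and rescaling $x_1$ by $\sqrt{p-1}$, we arrive at
\[
\sqrt2\,\kappa_p\|\partial_{12}z\|_{L^q}\le C\|\Delta z\|_{L^q}.
\]
Functions varying slowly in $x_3,\dots,x_n$ reduce this inequality to the case $n=2$. For $q=1$ it is false \cite{Or}. For $1<q\le2$, the norm of $\partial_{12}\Delta^{-1}$ on $L^q(\R^2)$ equals $1/(2(q-1))$ by \cite{GMS}, and the claim follows.
\end{proof}

\begin{proposition}
Let $\vr\equiv1$, and let $\Omega\subset\R^2$ be a bounded convex domain, with barycentre at the origin, whose corners are dense in $\partial\Omega$. If $u$ solves \eqref{eq} with $f=x_1$, then $V\notin W^{1,q}(\Omega)$ for every $q>2$.
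\end{proposition}

Such domains can be built from convex functions whose derivatives jump on a dense set. Products with cubes give examples in every dimension.

\begin{proof}
Suppose otherwise. Then $V\in C^0(\overline\Omega)$, and $V\cdot\nu=0$ a.e. on $\partial\Omega$ by \eqref{weak}. At a corner the two one-sided limits of $\nu$ are linearly independent, so $V$ vanishes there. By density, $V=0$ on $\partial\Omega$. Hence $u\in C^1(\overline\Omega)$ and $\nabla u=0$ on $\partial\Omega$, and we may assume that $u=0$ on $\partial\Omega$.

Set $I=\int_\Omega|\nabla u|^pdx=\int_\Omega x_1u\,dx>0$ and $u_t(x)=u(tx)$. As $t\uparrow1$,
\[
\mathcal F(u_t)=\frac{t^{p-2}}p\int_{t\Omega}|\nabla u|^pdx-t^{-3}\int_{t\Omega}x_1u\,dx=\mathcal F(u)-\Big(4-\frac2p\Big)I\,(1-t)+o(1-t).
\]
This contradicts the minimality of $u$.
\end{proof}

We have not determined the exact constant in \eqref{eucl} for $p\ne2$, and we do not claim that the constant in \eqref{w11} is optimal. The last two remarks show that both ends of the factor $\sqrt2$ between \eqref{eucl} and Proposition \ref{prop:low} are significant.

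\begin{remark}
Let $\vr\equiv1$, and let $(\nabla V)^\circ=\nabla V+\frac fn\mathrm{Id}$ be the trace-free part of $\nabla V$. It satisfies \eqref{alg}, because $\mathrm{Id}\in\M(\sigma,m)$. Since $|(\nabla V)^\circ|_*^2=|\nabla V|_*^2-f^2/n$, the quantity $b=\sqrt{n/(n-1)}\,|(\nabla V)^\circ|_*$ also obeys $\|b\|_2\le\|f\|_2$. Steps 1--2 of Proposition \ref{prop:Lq} apply to it without change, and \eqref{wconv} allows us to pass to the limit as in Section \ref{sec:glob}. Thus, in the setting of Theorem \ref{thm:main},
\[
\|(\nabla V)^\circ\|_q\le\sqrt{1-\frac1n}\;\frac{\kappa_p}{q-1}\,\|f\|_q .
\]
The proof of Proposition \ref{prop:low} uses only off-diagonal entries. Hence for $n=2$ this constant is the best possible, for every $p$, every $1<q\le2$ and every convex domain.
\end{remark}

\begin{remark}
For $q=2$, the constant $\kappa_p$ in \eqref{eucl} is asymptotically optimal as $p\to\infty$. Indeed, let $\Omega$ be the unit disc, with polar coordinates $(r,\vartheta)$. Fix $c>2$ and take $\vr=e^{cpx_1}$. Let $u=\chi(r)T(\vartheta)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $r\le2/c$ and $\chi=1$ near $r=1$, while $T$ is smooth and $2\pi$-periodic, $|T'|\le1$, and $T(\vartheta)=\vartheta$ near $0$. For $p\ge3$, $u$ is a weak solution with $f=-\dv V-cpV^1$.

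The function $cr-2\log r$ is strictly increasing on $[2/c,1]$. Hence, if $\sup|T|$ is small, $\Phi=cx_1+2\log|\nabla u|$ attains its maximum over $\overline\Omega$ only at $(1,0)$. Near this point,
\[
|\nabla V|^2\vr=\big(1+(p-1)^2\big)e^{p\Phi},\qquad f^2\vr=c^2p^2x_2^2\,e^{p\Phi},\qquad\Phi=cr\cos\vartheta-2\log r,
\]
and the rest of the disc gives an exponentially smaller contribution. By Laplace's method, the mean of $x_2^2$ with respect to $e^{p\Phi}dx$ is asymptotic to $1/(cp)$. Therefore $\|\nabla V\|_2^2/\|f\|_2^2\sim p/c$. Since $\kappa_p^2\sim p/2$ and $c>2$ is arbitrary, the assertion follows.
\end{remark}

\end{document}
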